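\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=0.8in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ce}{\mathbb{C}\varepsilon}
\DeclareMathOperator{\Div}{Div}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Convergence to equilibrium for the semilinear fractional Zener wave equation and for time-fractional gradient flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a fractional Zener solid the stress relaxes like $t^{-\alpha}$, with $\alpha\in(0,1)$, so the relaxation function is not integrable. We study the long-time behaviour of such a solid under a nonconvex restoring force, when the equilibria need not be isolated. Earlier convergence theorems of \L ojasiewicz--Simon type for equations with memory rely on exponentially fading kernels. We prove that, for an analytic energy and a kernel of power-law type, every bounded energy solution converges strongly to a single equilibrium. The result covers the heterogeneous fractional Zener wave equation with arbitrary initial stress, Caputo gradient systems in $\R^n$, and the time-fractional Allen--Cahn equation, for every $\alpha\in(0,1)$. The distance to the limit is $O((\log t)^{-\nu})$ for some $\nu>0$, and an example shows that the convergence can indeed be logarithmic. On a nondegenerate manifold of equilibria, the limit is a critical point of the distance to a state that is given explicitly by the initial data.
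\end{abstract}

\section{Statement of the model}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain filled with a viscoelastic material of density $\varrho$. We consider a displacement $u$ and a stress $\sigma$ governed by
\begin{align}
\varrho\ddot u&=\Div\sigma-\nabla_uP(x,u)\qquad\mbox{in }(0,\infty)\times\Omega,\label{motion}\\
(1+\tau^\alpha D_t^\alpha)\sigma&=(1+D_t^\alpha)\,\Ce(u),\qquad \alpha,\tau\in(0,1),\label{zener}
\end{align}
together with
\begin{equation}\label{data}
u(0)=u_0,\qquad \dot u(0)=u_1,\qquad \sigma(0)=S,\qquad u=0\ \mbox{ on }(0,\infty)\times\partial\Omega .
\end{equation}
Here $\varepsilon(u)$ is the symmetric gradient and
\[
D_t^\alpha\varphi(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}\dot\varphi(s)\dd s
\]
is the Caputo derivative. The density $\varrho$ and the symmetric elasticity tensor $\mathbb C$ are measurable, bounded and uniformly positive. The potential $P$ is bounded below, and is a polynomial in $u$ of degree at most four with coefficients in $L^\infty(\Omega)$. The data satisfy
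\begin{equation}\label{class}
u_0\in[H^1_0(\Omega)]^3,\qquad u_1\in[L^2(\Omega)]^3,\qquad S=S^{\rm T}\in[L^2(\Omega)]^{3\times3}.
\end{equation}
The equilibria are the critical points of
\[
E(u)=\int_\Omega\tfrac12\,\Ce(u):\varepsilon(u)+P(x,u)\dd x .
\]
Since $P$ need not be convex, they may form continua. We ask whether every solution settles at one of them. We ask the same of the first-order counterpart of the model, the \textit{time-fractional gradient flow}
\begin{equation}\label{flow}
D_t^\alpha u+E'(u)=0,\qquad u(0)=u_0,
\end{equation}
of an analytic energy $E$. Its best-known instance is the time-fractional Allen--Cahn equation \cite{DYZ,TYZ}.

Without memory, such questions are answered by the gradient inequality of \L ojasiewicz \cite{Loj}. It was extended to infinite dimensions by Simon \cite{Sim} and applied to damped wave equations by Haraux and Jendoubi \cite{HJ}. Aizicovici and Feireisl \cite{AF} and Chill and Fa\v sangov\'a \cite{CF} brought the method to equations with memory. The works closest to ours are those of Vergara and Zacher \cite{VZ} and Zacher \cite{Z}, which treat finite-dimensional equations of fractional order. In these papers the memory fades exponentially; a typical kernel is $t^{-\alpha}\mathrm e^{-\gamma t}$ with $\gamma>0$. The fractional kernels themselves, for which $\gamma=0$, are excluded. For convex energies the flow \eqref{flow} was studied by Li and Liu \cite{LL}. We know of no earlier convergence theorem for \eqref{motion}--\eqref{data} or \eqref{flow} with a general analytic energy, even for \eqref{flow} in the plane.

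Power-law memory causes two difficulties. The energy stored in the history is no longer bounded by a constant times the dissipation rate. Moreover, the initial state exerts a force of size $t^{-\alpha}$, whereas the theory of asymptotically autonomous gradient systems \cite{HT} handles forces of size $t^{-1-\delta}$. This force cannot be neglected: we shall see that it determines which equilibria can be reached.

The aim of this paper is to prove convergence for both problems and for all $\alpha\in(0,1)$; see Theorem \ref{main} and Corollary \ref{cor}. The linear Zener problem was analysed by Oparnica and S\"uli \cite{OS}. Following them, we eliminate the stress by the Laplace transform, and the initial stress then becomes a fixed force multiplied by a Mittag-Leffler function. They control this force by integrating by parts in time, and they control the memory through the signs of the kernel and its derivatives. We keep the force as a time-dependent potential and \emph{divide the total energy by its coefficient}. The quotient turns out to be dissipated on the time scale $\log t$, and on that scale the history is controlled by the dissipation. What remains resembles a gradient flow for $Q+\epsilon^{-1}E$, with $Q$ quadratic and $\epsilon\to0$. We prove a \L ojasiewicz--Simon inequality for this singular family.

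\section{The model as a gradient system with memory}

As in \cite[Section 2]{OS}, the Laplace transform of \eqref{zener} gives
\[
\tilde\sigma(p)=\frac{1+p^\alpha}{1+\tau^\alpha p^\alpha}\,\Ce(\tilde u)+\frac{p^{\alpha-1}}{1+\tau^\alpha p^\alpha}\big(\tau^\alpha S-\Ce(u_0)\big).
\]
With $\mathrm E_{\alpha,1}$ denoting the Mittag-Leffler function, put
\begin{equation}\label{ML}
M(t):=(\tau^{-\alpha}-1)\,\mathrm E_{\alpha,1}\big(-(t/\tau)^\alpha\big),\qquad \mu:=-M'.
\end{equation}
The transform of $M$ is $(1-\tau^\alpha)p^{\alpha-1}/(1+\tau^\alpha p^\alpha)$. Therefore
\begin{equation}\label{stress}
\sigma(t)=\Ce(u(t))+M(t)\Big(\Ce(u(t))-\frac{\Ce(u_0)-\tau^\alpha S}{1-\tau^\alpha}\Big)+\int_0^t\mu(s)\,\Ce\big(u(t)-u(t-s)\big)\dd s .
\end{equation}
We take \eqref{stress} as the meaning of \eqref{zener} with $\sigma(0)=S$. Define $u_*\in[H^1_0(\Omega)]^3$ by
\begin{equation}\label{anchor}
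\Div\Ce(u_*)=(1-\tau^\alpha)^{-1}\Div\big(\Ce(u_0)-\tau^\alpha S\big).
\end{equation}
Then \eqref{motion} is a special case of the equation
\begin{equation}\label{abs}
\kappa\ddot u+E'(u)+M(t)B(u-u_*)+\int_0^t\mu(s)B\big(u(t)-u(t-s)\big)\dd s=0,\qquad\kappa\in\{0,1\},
\end{equation}
whose setting we now describe.

Let $V\subset H\subset V^*$ be real Hilbert spaces, with $V$ densely and compactly embedded in $H$. Their norms are $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$, and $(\cdot,\cdot)$ is the inner product of $H$. Let $A:V\to V^*$ be the Riesz map. Let $B:V\to V^*$ be bounded and symmetric, with $|w|_B^2:=\langle Bw,w\rangle>0$ for $w\ne0$. Let $u_*\in V$, and set
\[
Q(u):=\tfrac12|u-u_*|_B^2 .
\]
We make the following assumptions.
\begin{itemize}
\item[(E)] $E(u)=\frac12\|u\|^2+W(u)$, where $W:V\to\R$ is real-analytic and, for every $R>0$,
\[
\|W'(u)-W'(v)\|_*\le C_R|u-v|\qquad\mbox{whenever }\|u\|,\|v\|\le R .
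\]
\item[(K)] $\mu\in C^1(0,\infty)$ is positive, $M(t)=\int_t^\infty\mu$, and $\int_0^1\mu^2/|\mu'|<\infty$. There are $c_0,s_0>0$ and $0<\alpha_1\le\alpha_2<1$ such that
\[
-\mu'(s)\ge\frac{c_0\,\mu(s)}{1+s}\quad(s>0),\qquad 1+\alpha_1\le-\frac{s\mu'(s)}{\mu(s)}\le1+\alpha_2\quad(s\ge s_0).
\]
\end{itemize}
We also assume that one of the following holds:
\begin{itemize}
\item[(I)] $\kappa=1$, and $|\cdot|_B$ is equivalent to $\|\cdot\|$;
\item[(II)] $\kappa=0$, and $-\mu'(s)\ge c_0s^{-2-\beta}$ on $(0,1]$ for some $\beta>0$.
\end{itemize}

The Zener model falls under (I). Take $H=[L^2(\Omega)]^3$ with weight $\varrho$, and $V=[H^1_0(\Omega)]^3$ with $\|u\|^2=\int_\Omega\Ce(u):\varepsilon(u)\dd x$; this is an equivalent norm by Korn's inequality. Take $B=A$ and $W(u)=\int_\Omega P(x,u)\dd x$. Then $W$ is a continuous polynomial on $V$, and (E) follows from H\"older's inequality and the embedding $H^1\subset L^6$. The function \eqref{ML} is bounded, completely monotone, and asymptotic to a multiple of $t^{-\alpha}$ \cite{GKMR}. The monotone density theorem gives $-s\mu'(s)/\mu(s)\to1+\alpha$. Complete monotonicity makes $-\mu'/\mu$ positive and nonincreasing. Since $\mu$ is integrable, (K) follows.

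The flow \eqref{flow} falls under (II), with $B$ the embedding $V\subset V^*$ and $u_*=u_0$. Indeed, integration by parts gives
\begin{equation}\label{marchaud}
D^\alpha_t\varphi(t)=M(t)(\varphi(t)-\varphi(0))+\int_0^t\mu(s)(\varphi(t)-\varphi(t-s))\dd s,\qquad M(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)} .
\end{equation}

Below, $c$ and $C$ denote positive constants. They may depend on the solution under consideration, but not on $t$.

\begin{lemma}\label{kernel}
Assume {\rm(K)}. There is $t_0\ge2$ such that, for $t\ge t_0$,
\begin{gather}
\alpha_1\le\frac{t\mu(t)}{M(t)}\le\alpha_2,\qquad c\Big(\frac st\Big)^{\alpha_2}\le\frac{M(t)}{M(s)}\le C\Big(\frac st\Big)^{\alpha_1}\quad(1\le s\le t),\label{k1}\\
tM(t)\ge1,\qquad \mu(s)\le t|\mu'(s)|\quad(0<s\le t),\qquad \int_0^t\frac{\mu^2}{|\mu'|}\dd s\le CtM(t).\label{k2}
\end{gather}
\end{lemma}

\noindent\textit{Proof.} For $s\ge t\ge s_0$ we have $(s/t)^{-1-\alpha_2}\le\mu(s)/\mu(t)\le(s/t)^{-1-\alpha_1}$. Integration in $s$ gives the first part of \eqref{k1}. Since $(\log M)'=-\mu/M$, the second part follows, and hence $tM(t)\to\infty$. Next, $\mu(s)/|\mu'(s)|$ is at most $s$ for $s\ge s_0$, and at most $(1+s_0)/c_0$ for $s\le s_0$. This gives the second inequality in \eqref{k2}. It also bounds the integral by $C+C\int_1^tM(s)\dd s$, which is at most $CtM(t)$ because $\alpha_2<1$. \quad$\Box$

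\section{Weighted energy estimate for the model}

We introduce the energy of the history, its dissipation rate and the total energy:
\begin{gather*}
I(t):=\frac12\int_0^t\mu(s)|u(t)-u(t-s)|_B^2\dd s,\qquad D(t):=\frac12\int_0^t|\mu'(s)|\,|u(t)-u(t-s)|_B^2\dd s,\\
\cE(t):=\frac\kappa2|\dot u(t)|^2+E(u(t))+M(t)Q(u(t))+I(t).
\end{gather*}
Let $m(t)$ denote the integral in \eqref{abs}, and put $F(t):=E'(u(t))+M(t)Q'(u(t))$. Equation \eqref{abs} then reads
\[
\kappa\ddot u+F+m=0 .
\]
Write $I(t)=\frac12\int_0^t\mu(t-s)|u(t)-u(s)|_B^2\dd s$. If $u$ is locally Lipschitz on $(0,\infty)$ in the norm $|\cdot|_B$, differentiation gives $I'=\langle m,\dot u\rangle-D$. This is the history identity of Dafermos \cite{Daf}; in the form used by Zacher \cite{Z} it underlies Lemma 3.1 of \cite{OS}. Testing \eqref{abs} with $\dot u$ therefore gives, for regular solutions,
\begin{equation}\label{energy}
\cE'(t)=-D(t)-\mu(t)Q(u(t)).
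\end{equation}

\begin{definition}[Energy solution]
An energy solution is a function $u\in C([0,\infty);V)$, with $u\in C^1([0,\infty);H)$ if $\kappa=1$, that has the following properties. The function $D$ is locally integrable on $(0,\infty)$, equation \eqref{abs} holds in the sense of $V^*$-valued distributions on $(0,\infty)$, and $\cE$ is locally absolutely continuous on $(0,\infty)$ and satisfies \eqref{energy}. The solution is called bounded if $\sup_t\|u(t)\|<\infty$.
\end{definition}

\begin{lemma}\label{exist}
For all data satisfying \eqref{class}, the problem \eqref{motion}--\eqref{data} has a unique energy solution, and this solution is bounded.
\end{lemma}

\noindent\textit{Proof.} First replace $-W'(u)$ by a given $f\in C([0,T];H)$, and expand in the eigenfunctions of $A$. Since $B=A$, each coefficient solves a scalar linear Volterra equation with an integrable kernel, which has a unique $C^2$ solution. Each mode satisfies \eqref{energy}, with $W=0$ and with the work of $f$ added to the right-hand side. Summation over any finite set of modes gives
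\[
\sup_{[0,T]}\big(\|u\|+|\dot u|\big)\le C\Big(\|u_0\|+|u_1|+\|u_*\|+\int_0^T|f|\dd t\Big)
\]
for the corresponding projections. Hence the series converges in $C([0,T];V)\cap C^1([0,T];H)$. The integrated energy identity passes to the limit, by monotone convergence in the terms $I$, $D$ and $Q$.

The map $W':V\to H$ is Lipschitz on bounded sets, because $H^1\subset L^6$. The contraction principle therefore gives a unique solution of the nonlinear problem. It can be continued as long as $\kappa|\dot u|^2+\|u\|^2+MQ+I$ stays bounded. Since $\frac{\mathrm d}{\mathrm dt}W(u)=(W'(u),\dot u)$, it satisfies \eqref{energy}. As $P$ is bounded below, the inequality $\cE(t)\le\cE(0)$ provides a bound that is uniform in time. \quad$\Box$

\medskip

For the rest of this section let $u$ be a bounded energy solution of \eqref{abs}. By (E), the functions $E$ and $E'$ are bounded on bounded sets. Hence $\cE$ decreases to a finite limit, and $\kappa|\dot u|$ is bounded. Adding a constant to $E$, we arrange that
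\begin{equation}\label{norm}
\cE(t)\downarrow0\qquad\mbox{as }t\to\infty .
\end{equation}
For $t\ge t_0$, \eqref{k2} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Im}
I\le tD,\qquad \|m\|_*^2\le CtMD .
\end{equation}
The distance from equilibrium will be measured by the function $N\ge0$ defined by
\[
N^2:=\frac{\kappa|\dot u|^2+\|F\|_*^2+tMD}{M^2}.
\]
All statements involving $D$ or $N$ are meant for almost every $t$.

\begin{lemma}\label{weighted}
For $t\ge t_0$,
\[
t\Big(\frac{\cE}{M}\Big)'\le-(1-\alpha_2)\frac{tD}{M}+\frac{\kappa|\dot u|^2+\max\{E(u),0\}}{M}.
\]
\end{lemma}

\noindent\textit{Proof.} By \eqref{energy},
\[
M\Big(\frac\cE M\Big)'=-D-\mu Q+\frac\mu M\,\cE=-D+\frac\mu M\,I+\frac\mu M\Big(\frac\kappa2|\dot u|^2+E(u)\Big).
\]
The terms containing $Q$ have cancelled. It remains to use $\mu/M\le\alpha_2/t$ and $I\le tD$. \quad$\Box$

\medskip

The next lemma recovers the force and the velocity from the dissipation. Its two multipliers are adapted from \cite{HJ} and \cite{MR}.

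\begin{lemma}\label{cross}
There is a bounded, locally absolutely continuous function $\Phi$ on $[t_0,\infty)$ such that
\[
|\Phi|\le CM^2N^2,\qquad \Phi'\le-cM^2N^2+CtMD+C\mu^2 .
\]
\end{lemma}

\noindent\textit{Proof.} In case (II) we have $F=-m$, so $\Phi=0$ will do, by \eqref{Im}.

Consider case (I). The operators $A_t:=A+M(t)B$ are uniformly bounded and coercive for $t\ge t_0$. Put
\[
Y:=A_t^{-1}F=u+A_t^{-1}\big(W'(u)-MBu_*\big).
\]
By (E), the function $Y$ is continuous in $V$ and locally Lipschitz in $H$, with $|\dot Y|\le C(|\dot u|+\mu)$. Fix $\chi\in C^1_c(1,2)$ with $\int\chi=1$, and put
\[
Z(t):=\int\chi(s)\big(u(t)-u(t-s)\big)\dd s,\qquad Z_1(t):=\int\chi'(s)\big(u(t)-u(t-s)\big)\dd s .
\]
Then $\dot Z=\dot u+Z_1$ and $\|Z\|+\|Z_1\|\le CD^{1/2}$.

We have $\ddot u=-F-m\in L^2_{\rm loc}([t_0,\infty);V^*)$. The product rule, justified by mollifying $Y$ and $Z$ in time, yields
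\begin{align*}
(\dot u,Y)'&=-\langle F+m,A_t^{-1}F\rangle+(\dot u,\dot Y)\le-c\|F\|_*^2+C\big(\|m\|_*^2+|\dot u|^2+\mu^2\big),\\
-(\dot u,Z)'&=\langle F+m,Z\rangle-|\dot u|^2-(\dot u,Z_1)\le-\tfrac12|\dot u|^2+C\big(\|F\|_*+\|m\|_*\big)D^{1/2}+CD .
\end{align*}
Take $\Phi:=(\dot u,Y)-C_1(\dot u,Z)$ with $C_1$ large. The bound on $\Phi'$ follows from Young's inequality, \eqref{Im} and $tM\ge1$. Moreover $|\Phi|\le C|\dot u|(\|F\|_*+D^{1/2})\le CM^2N^2$. Finally, $\Phi$ is bounded because $\dot u$, $Y$ and $Z$ are bounded in $H$. \quad$\Box$

\section{Convergence to equilibrium}

We need a gradient inequality for $Q+\epsilon^{-1}E$ that is uniform as $\epsilon\to0$. We begin in finite dimensions, with an argument modelled on Kurdyka's \cite{Kur}. It uses three standard properties of globally subanalytic sets and maps, which we call definable; see \cite{DM}. First-order formulas built from definable objects produce definable objects. A definable family of nonempty sets has a definable selection. A definable function of one variable is given, to the right of $0$, by a convergent Puiseux series with finitely many negative powers.

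\begin{lemma}\label{finite}
Let $e$ and $q$ be real-analytic near $0\in\R^k$, with $e(0)=q(0)=0$. There are $\theta\in(0,1)$ and $a,\delta,C>0$ such that
\[
|q(\xi)|^\theta\le C\big(|\nabla q(\xi)+\epsilon^{-1}\nabla e(\xi)|+\epsilon^a\big)\qquad\mbox{for }|\xi|\le\delta,\quad 0<\epsilon\le\delta .
\]
\end{lemma}

\noindent\textit{Proof.} By \L ojasiewicz's inequality \cite{Loj}, there are $a_0>0$ and a small closed ball $U$ centred at $0$ on which $|e|\le C|\nabla e|^{1+a_0}$. Put $G(\xi,\epsilon):=|\nabla q(\xi)+\epsilon^{-1}\nabla e(\xi)|$. If $G\le1$, then $|\nabla e|\le C\epsilon$, and so
\begin{equation}\label{small}
|e(\xi)|/\epsilon\le C\epsilon^{a_0}.
\end{equation}
Fix an integer $n$ with $na_0>1$, and define for $y>0$
\[
g(y):=\inf\Big(\{1\}\cup\big\{G(\xi,\epsilon):\ \xi\in U,\ |q(\xi)|=y,\ 0<\epsilon\le y^n\big\}\Big).
\]
This function is definable. Hence, for small $y$, either $g(y)\ge cy^\theta$ with some $\theta\in(0,1)$, or $g(y)\le Cy$.

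Suppose that the second alternative holds. Select definable curves $\xi(y)\in U$ and $\epsilon(y)\in(0,y^n]$ with $|q(\xi(y))|=y$ and $G(\xi(y),\epsilon(y))\le(C+1)y$. Their Puiseux expansions give $|\xi'|\le Cy^{b-1}$ for some $b>0$, and $|\epsilon'|\le C\epsilon/y$. Let $\varphi(y):=q(\xi(y))+e(\xi(y))/\epsilon(y)$. By \eqref{small},
\[
|\varphi(y)|=y+O(y^{na_0}),\qquad |\varphi'(y)|\le G|\xi'|+\frac{|e|\,|\epsilon'|}{\epsilon^2}\le C\big(y^b+y^{na_0-1}\big).
\]
The first relation gives $\varphi(0+)=0$. The second then gives $\varphi(y)=o(y)$, which contradicts the first.

Thus $G\ge c|q|^\theta$ whenever $|q|$ is small and $\epsilon\le|q|^n$. If $\epsilon>|q|^n$, then $|q|^\theta\le\epsilon^{\theta/n}$. \quad$\Box$

\begin{lemma}\label{LS}
Assume {\rm(E)} and let $E'(\bar u)=0$. There are $\theta\in(\frac12,1)$, $a\in(0,1]$ and $\delta,C>0$ such that, for $\|u-\bar u\|\le\delta$ and $0<\epsilon\le\delta$,
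\begin{align}
|E(u)-E(\bar u)|&\le C\|E'(u)\|_*^{1+a},\label{LSa}\\
|Q(u)-Q(\bar u)|^\theta&\le C\big(\|Q'(u)+\epsilon^{-1}E'(u)\|_*+\epsilon^a\big).\label{LSb}
\end{align}
\end{lemma}

\noindent\textit{Proof.} We use the Lyapunov--Schmidt reduction, as in \cite{Sim}, and take gradients in $V$. By (E), the Hessian $\nabla^2E(\bar u)$ is the identity plus a compact self-adjoint operator. Its kernel $K$ is finite-dimensional, and it is invertible on $K^\perp$. Let $\Pi$ be the orthogonal projection of $V$ onto $K$. The analytic implicit function theorem provides an analytic map $\psi$, defined near $0\in K$, such that
\[
\psi(0)=\bar u,\qquad \Pi(\psi(\xi)-\bar u)=\xi,\qquad \nabla E(\psi(\xi))\in K .
\]
For $u$ near $\bar u$ and $\xi:=\Pi(u-\bar u)$, it also gives
\[
w:=u-\psi(\xi)\in K^\perp,\qquad \|w\|\le C\|\nabla E(u)\| .
\]
Put $e:=E\circ\psi-E(\bar u)$ and $q:=Q\circ\psi-Q(\bar u)$. Then $|E(u)-E(\bar u)-e(\xi)|\le C\|w\|^2$ and $|\nabla e(\xi)|\le C\|\nabla E(u)\|$. So the classical inequality for $e$ gives \eqref{LSa}, which is Simon's inequality.

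For \eqref{LSb} we may assume that $\|\nabla Q(u)+\epsilon^{-1}\nabla E(u)\|\le1$. Then $\|\nabla E(u)\|\le C\epsilon$, so $\|w\|\le C\epsilon$ and
\[
Q(u)-Q(\bar u)=q(\xi)+O(\epsilon).
\]
Differentiating the relation $\nabla E(\psi(\xi))\in K$ shows that $\nabla^2E(\psi)D\psi$ takes its values in $K$. Since $w\perp K$, we have $D\psi^{\rm T}\nabla^2E(\psi)w=0$. Taylor's formula therefore gives
\[
D\psi^{\rm T}\nabla E(u)=\nabla e(\xi)+O(\epsilon^2),\qquad D\psi^{\rm T}\nabla Q(u)=\nabla q(\xi)+O(\epsilon).
\]
Consequently,
\begin{equation}\label{reduced}
|\nabla q(\xi)+\epsilon^{-1}\nabla e(\xi)|\le C\big(\|Q'(u)+\epsilon^{-1}E'(u)\|_*+\epsilon\big).
\end{equation}
Now apply Lemma \ref{finite}. If $K=\{0\}$, then $q=0$ and that lemma is not needed. As all the quantities involved are bounded, we may increase $\theta$ and decrease $a$. \quad$\Box$

\medskip

We can now state the main result.

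\begin{theorem}\label{main}
Assume {\rm(E)}, {\rm(K)}, and either {\rm(I)} or {\rm(II)}. Let $u$ be a bounded energy solution of \eqref{abs}. Then there exist $u_\infty\in V$ with $E'(u_\infty)=0$, and constants $C,\nu>0$, such that, for all $t\ge2$,
\begin{equation}\label{rate}
\|u(t)-u_\infty\|+\kappa|\dot u(t)|\le C(\log t)^{-\nu},\qquad 0\le\cE(t)-E(u_\infty)\le CM(t).
\end{equation}
If the equilibria near $u_\infty$ form a $C^1$ manifold of dimension $\dim\ker E''(u_\infty)$, then $u_\infty$ is a critical point of the restriction of $Q$ to this manifold.
\end{theorem}

\noindent\textit{Proof.} We keep the normalization \eqref{norm}. All estimates below are for sufficiently large $t$, and the exponent $a>0$ may be decreased finitely many times.

\smallskip

STEP 1: \textit{An upper bound on the potential energy.} Let $R:=\sup_t\|u(t)\|$, and let $\cS$ be the set of equilibria of norm at most $R$. Suppose that $\|v_j\|\le R$ and $E'(v_j)\to0$. A subsequence converges in $H$. Along it $W'(v_j)$ converges in $V^*$, by (E), and hence so does $Av_j$. Thus the subsequence converges in $V$ to a point of $\cS$. In particular $\cS$ is compact. By \eqref{LSa}, $E$ is locally constant on $\cS$, so it takes finitely many values there.

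Cover $\cS$ by finitely many open balls on which \eqref{LSa} holds. If $\|E'(u(t))\|_*$ is below a small fixed threshold, then $u(t)$ lies in one of these balls, with centre $\bar u$ say, and $E(u(t))$ is close to $E(\bar u)$. Since $E(u(t))\le\cE(t)\to0$, the value $E(\bar u)$ cannot be one of the finitely many positive ones when $t$ is large. Above the threshold we simply use that $E(u(t))$ is bounded. In both cases
\[
\max\{E(u(t)),0\}\le C\|E'(u(t))\|_*^{1+a}.
\]
Because $E'(u)=F-MQ'(u)$, we have
\begin{equation}\label{gradE}
\|E'(u)\|_*\le CM(1+N).
\end{equation}
Also $\kappa|\dot u|^2/M\le MN^2$. Lemma \ref{weighted} now gives
\begin{equation}\label{step1}
t(\cE/M)'\le-(1-\alpha_2)\,tD/M+CM^a(1+N^2).
\end{equation}

STEP 2: \textit{A Lyapunov function in logarithmic time.} For $\delta>0$ set
\[
L:=\frac{\cE}{M}+\delta\,\frac{\Phi}{tM^2}.
\]
By Lemma \ref{cross} and \eqref{k1},
\[
t\Big(\frac\Phi{tM^2}\Big)'\le-cN^2+C\,\frac{tD}M+\frac C{t^2}+\frac{CN^2}t .
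\]
Fix $\delta$ so small that the term $\delta CtD/M$ is absorbed by \eqref{step1}. Since $M(t)\le Ct^{-\alpha_1}$, we obtain
\begin{equation}\label{lyap}
tL'\le-cN^2+Ct^{-a}.
\end{equation}

We claim that $L$ is bounded below. As $\cE\ge0$, the two bounds on $\Phi$ give
\[
L\ge-CN^2/t,\qquad L\ge-C/(tM^2)\ge-Ct .
\]
At large times at which $L\le-1$, the first of these and \eqref{lyap} imply $L'\le-c|L|$. If $L$ fell below $-1$ at a large time, it would therefore tend to $-\infty$ exponentially fast, contrary to the second bound. This proves the claim.

It follows from \eqref{lyap} that $L$ has a finite limit $L_\infty$ and that
\begin{equation}\label{L2}
\int^\infty N(t)^2\,\frac{\mathrm dt}t<\infty .
\end{equation}
By \eqref{Im} and Lemma \ref{cross} we also have
\begin{equation}\label{Lform}
L=\frac{E(u)}M+Q(u)+O(N^2).
\end{equation}
By \eqref{L2}, for large $t$ the interval $[t/2,t]$ contains a time $t'$ with $N(t')\le1$. At that time $\cE/M\le L+C\le C$. Since $\cE$ is nonincreasing, \eqref{k1} gives
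\begin{equation}\label{EM}
0\le\cE(t)\le CM(t).
\end{equation}

STEP 3: \textit{The gradient inequality along the solution.} Let
\[
\cS_\infty:=\{\bar u\in\cS:\ E(\bar u)=0,\ Q(\bar u)=L_\infty\}.
\]
Consider any sequence $t_j\to\infty$ with $N(t_j)\to0$; such sequences exist by \eqref{L2}. By \eqref{gradE} and STEP 1, a subsequence of $u(t_j)$ converges to some $\bar u\in\cS$. Multiplying \eqref{Lform} by $M$ shows that $E(\bar u)=0$. Then \eqref{LSa} and \eqref{gradE} give $|E(u(t_j))|\le CM(t_j)^{1+a}$, and \eqref{Lform} shows that $Q(\bar u)=L_\infty$. Hence $\bar u\in\cS_\infty$.

Cover the compact set $\cS_\infty$ by finitely many open balls from Lemma \ref{LS}, centred in $\cS_\infty$. Take the largest of the exponents $\theta$ and the smallest of the exponents $a$. By the preceding paragraph, there is $N_0\in(0,1]$ such that $u(t)$ lies in one of these balls whenever $t$ is large and $N(t)\le N_0$. At such times \eqref{Lform}, \eqref{LSa} and \eqref{gradE} give
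\[
|L-L_\infty|\le|Q(u)-L_\infty|+CM^a+CN^2 .
\]
Apply \eqref{LSb} with $\epsilon=M(t)$, noting that $\|Q'(u)+M^{-1}E'(u)\|_*=\|F\|_*/M\le N$. Since $2\theta>1$, we find that
\begin{equation}\label{KL}
|L-L_\infty|^\theta\le C\big(N+t^{-a/2}\big).
\end{equation}
When $N(t)>N_0$ the same inequality holds, because $L$ is bounded.

\smallskip

STEP 4: \textit{Convergence of the time averages.} Let $\Lambda:=L-L_\infty+C_2t^{-a}$, with $C_2$ large. By \eqref{lyap} and \eqref{KL},
\[
t\Lambda'\le-c\,(N^2+t^{-a}),\qquad |\Lambda|^\theta\le C(N^2+t^{-a})^{1/2}.
\]
Thus $\Lambda$ decreases strictly to zero, and is in particular positive. The two inequalities imply $t\Lambda'\le-c\Lambda^{2\theta}$ and $t(\Lambda^{1-\theta})'\le-cN$. With $\nu:=(1-\theta)/(2\theta-1)$, it follows that
\begin{equation}\label{length}
\int_t^\infty N\,\frac{\mathrm ds}s\le C\Lambda(t)^{1-\theta}\le C(\log t)^{-\nu},\qquad \int_t^\infty N^2\,\frac{\mathrm ds}s\le C\Lambda(t)\le C(\log t)^{-2\nu}.
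\end{equation}

Let $v(t):=t^{-1}\int_0^tu(s)\dd s$, so that $tv'=u-v$. Since $\mu$ is decreasing, \eqref{k1} and \eqref{Im} give
\begin{equation}\label{uv}
|u(t)-v(t)|_B^2\le\frac1t\int_0^t|u(t)-u(t-s)|_B^2\dd s\le\frac{2I(t)}{t\mu(t)}\le CN(t)^2 .
\end{equation}
By \eqref{length}, $|v(t)-v(t')|_B\le C(\log t)^{-\nu}$ for all $t'\ge t$.

As in STEP 3, choose $t_j\to\infty$ such that $N(t_j)\to0$ and $u(t_j)$ converges in $V$ to a point $u_\infty\in\cS_\infty$. By \eqref{uv}, $|v(t_j)-u_\infty|_B\to0$. Therefore
\begin{equation}\label{vconv}
|v(t)-u_\infty|_B\le C(\log t)^{-\nu},\qquad E'(u_\infty)=0,\qquad E(u_\infty)=0 .
\end{equation}
Together with \eqref{EM}, this proves the second assertion in \eqref{rate}.

\smallskip

STEP 5: \textit{Convergence of the solution.} We must exclude excursions that are too brief to be seen by the average $v$. Fix a large $t$. For $0<s\le t/2$ let $u^s$ be the mean of $u$ over $[t-s,t]$, and put
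\[
\omega(s)^2:=\frac1s\int_{t-s}^t|u(t')-u^s|_B^2\dd t'=\frac1{s^2}\int_{t-s}^t\int_{t-s}^{t'}|u(t')-u(t'')|_B^2\dd t''\dd t' .
\]
Then $|u^{s/2}-u^s|_B\le\sqrt2\,\omega(s)$. Since $D(t')\le M(t')N(t')^2/t'$, we obtain from \eqref{length} that
\[
\omega(s)^2\le\frac{2}{s^2\inf_{(0,s)}|\mu'|}\int_{t/2}^tD\dd t'\le\frac{CM(t)(\log t)^{-2\nu}}{s^2\inf_{(0,s)}|\mu'|}.
\]
For $s\ge1$, (K) and \eqref{k1} give $s^2\inf_{(0,s)}|\mu'|\ge cM(s)$. Hence
\[
\omega(s)\le C(s/t)^{\alpha_1/2}(\log t)^{-\nu}\qquad(1\le s\le t/2).
\]
Let $s_1\in[1,2)$ be of the form $2^{-j}t$. We sum the last estimate over $s=t/2,t/4,\dots,2s_1$. As $u^{t/2}=2v(t)-v(t/2)$, \eqref{vconv} yields
\[
|u^{s_1}-u_\infty|_B\le C(\log t)^{-\nu}.
\]
Note also that $\omega(s_1)^2\le CM(t)$.

In case (II) we have $\omega(s)^2\le Cs^\beta M(t)$ for $s\le1$. We continue to halve $s$ and use the continuity of $u$, which gives $|u(t)-u^{s_1}|_B\le CM(t)^{1/2}$.

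In case (I), $\dot u$ is bounded in $H$ and $|\cdot|\le C|\cdot|_B$. So for $0<h\le1$,
\[
|u(t)-u^{s_1}|\le|u(t)-u^h|+|u^h-u^{s_1}|\le Ch+Ch^{-1/2}M(t)^{1/2},
\]
and we choose $h=M(t)^{1/3}$.

In either case $w:=u(t)-u_\infty$ satisfies $\min\{|w|,|w|_B\}\le C(\log t)^{-\nu}$. The embedding $V\subset H$ is compact and $B$ is positive definite. By Ehrling's lemma, therefore, for every $\eta>0$,
\begin{equation}\label{ehr}
|w|\le\eta\|w\|+C_\eta(\log t)^{-\nu}.
\end{equation}
Since $E(u_\infty)=0$ and $E'(u_\infty)=0$, assumption (E) implies
\[
E(u(t))=\tfrac12\|w\|^2+W(u(t))-W(u_\infty)-\langle W'(u_\infty),w\rangle\ge\tfrac12\|w\|^2-C|w|\,\|w\| .
\]
By \eqref{EM} we conclude that $\kappa|\dot u|^2+\|w\|^2\le CM(t)+C|w|\,\|w\|$. Inserting \eqref{ehr} with a small $\eta$ proves the first assertion in \eqref{rate}.

\smallskip

STEP 6: \textit{Selection of the limit.} Apply the reduction in the proof of Lemma \ref{LS} at $\bar u=u_\infty$. All nearby equilibria lie in the image of $\psi$. If they form a manifold of dimension $\dim K$, they fill a neighbourhood of $u_\infty$ in that image, and so $e=0$ near $0$. Use \eqref{reduced} with $u=u(t_j)$ and $\epsilon=M(t_j)$, where $t_j$ is the sequence from STEP 4. Letting $j\to\infty$ gives $\nabla q(0)=0$, which is the last assertion. \quad$\Box$

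\begin{corollary}\label{cor}
Let $\alpha\in(0,1)$. In each of the following cases the solution converges to a single equilibrium, and \eqref{rate} holds.
\begin{itemize}
\item[\rm(a)] The Zener problem \eqref{motion}--\eqref{data}, for all data satisfying \eqref{class}. Here $(u,\dot u)$ converges in $[H^1_0(\Omega)]^3\times[L^2(\Omega)]^3$, and $u_*$ is given by \eqref{anchor}.
\item[\rm(b)] Any bounded solution of \eqref{flow} in $\R^n$, where $E$ is real-analytic. Here $u_*=u_0$.
\item[\rm(c)] The equation $D^\alpha_tu=\Delta u+u-u^3$ in a smooth bounded domain $\Omega\subset\R^d$, $d\le3$, with zero Dirichlet data and initial value $u_0\in H^2(\Omega)\cap H^1_0(\Omega)$, $|u_0(x)|\le1$. Here $u$ converges in $H^1_0(\Omega)$, and $u_*=u_0$.
\end{itemize}
\end{corollary}

\noindent\textit{Proof.} Case (a) follows from Lemma \ref{exist}. In (b) the solution is $C^1$ on $(0,\infty)$, with $\dot u$ integrable near zero \cite{MF}. In (c) there is a unique global solution $u\in C([0,\infty);H^2\cap H^1_0)$, and $\|\dot u(t)\|_{L^2}\le C_Tt^{\alpha-1}$ on each interval $(0,T]$; see \cite{DYZ}. In both cases this regularity justifies \eqref{marchaud} and \eqref{energy}. In (c) the energy is coercive, so $\cE(t)\le\cE(1)$ for $t\ge1$ shows that the solution is bounded. Theorem \ref{main} now applies. \quad$\Box$

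\medskip

In case (a), the state $u_*$ depends on the initial displacement and the initial stress, but not on the initial velocity. The selection principle is reminiscent of steepest descent with a slowly vanishing Tikhonov term \cite{AC}. Here that term is supplied by the memory of the material.

\section{Logarithmic convergence}

Near a nondegenerate manifold of minimizers the classical gradient flow converges exponentially. The following example shows that, in the same situation, the logarithm in \eqref{rate} cannot be replaced by a power of $t$. The flow starts at the centre of curvature of a parabola of minimizers.

\begin{proposition}
Let $\alpha\in(0,1)$ and $E(x,y)=\frac12(y-\frac12x^2)^2\mathrm e^{-x}$. The solution of \eqref{flow} with $u_0=(0,1)$ converges to $(0,0)$, and $x(t)\ge c(\log t)^{-1/2}$ for all $t\ge2$.
\end{proposition}

\noindent\textit{Proof.} Put $z=y-\frac12x^2$, $g=z\mathrm e^{-x}$ and $k(t)=t^{\alpha-1}/\Gamma(\alpha)$. The equations are
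\[
D_t^\alpha y=-g,\qquad D_t^\alpha x=xg+\tfrac12zg ,
\]
that is, $1-y=k*g$ and $x=k*(xg+\frac12zg)$.

By \eqref{marchaud}, a function that is positive on $(0,t_1)$ and vanishes at $t_1$ has a negative Caputo derivative at $t_1$. Suppose that $z$ has a first zero $t_1$. The function
\[
y-x(t_1)x+\tfrac12x(t_1)^2=z+\tfrac12\big(x-x(t_1)\big)^2
\]
is of this kind, but the equations show that its Caputo derivative vanishes at $t_1$. Hence $z>0$. It follows that $y<1$ and $x^2<2$, so the solution is global and bounded. Similarly, $x$ is positive for small $t>0$ and cannot have a first zero. Thus $x>0$ on $(0,\infty)$.

The equilibria form the parabola $z=0$, on which the Hessian of $E$ has rank one and $Q=\frac12+\frac18x^4$. By Theorem \ref{main} the solution converges to the origin, and $E(u(t))\le\cE(t)\le Ct^{-\alpha}$. In particular,
\begin{equation}\label{ybound}
y(t)\le\tfrac12x(t)^2+Ct^{-\alpha/2}.
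\end{equation}
From $k*g=1-y\to1$ we also obtain
\[
\int_0^Tg\dd s=\frac1{\Gamma(1-\alpha)}\int_0^T(T-s)^{-\alpha}(1-y(s))\dd s\ge cT^{1-\alpha}\qquad\mbox{for large }T.
\]

Let $x_j:=\min_{[1,2^j]}x>0$. Suppose that $j$ is large and $x_j<x_{j-1}$. The minimum is then attained at some $t\in(2^{j-1},2^j]$. For this $t$,
\[
p_0:=\int_0^1k(t-s)g(s)\dd s\le Ct^{\alpha-1},\qquad p_1:=\int_1^{t/2}k(t-s)g(s)\dd s\ge c .
\]
Splitting the integral in $x\ge k*(xg)$ at $1$ and $t/2$, we get
\[
x_j\ge x_{j-1}p_1+x_j\big(1-y(t)-p_0-p_1\big).
\]
By \eqref{ybound} it follows that, for some $a>0$,
\[
x_{j-1}-x_j\le Cx_j\big(x_j^2+2^{-aj}\big).
\]
This is trivially true also when $x_j=x_{j-1}$. Hence $x_j^{-2}\le(1+C2^{-aj})\,x_{j-1}^{-2}+C$, which gives $x_j^{-2}\le Cj$. \quad$\Box$

\bigskip

Assumption (K) requires neither an exact power law nor complete monotonicity. Theorem \ref{main} therefore also applies to sums of Caputo derivatives of orders in $(0,1)$ and, in case (I), to regular kernels such as $\mu(s)=(1+s)^{-1-\alpha}$. The operator $B$ need not be proportional to $A$. In case (II) it may be the inverse of the Neumann Laplacian on functions of mean zero, which covers energy solutions of the time-fractional Cahn--Hilliard equation with a quartic potential in dimensions $d\le3$. The proof does use both bounds $\alpha_1>0$ and $\alpha_2<1$. Relaxation functions that decay only logarithmically, and stresses that depend nonlinearly on the strain, are not treated here.

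\end{document}
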